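\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title{On Cayley graphs and hypergraphs of high girth\\ on the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $c>0$ such that, for every $d\geq 2$ and all large $n$, the symmetric group $S_n$ has $d$ generators whose Cayley graph has girth at least $n^{1/2+c}$. We obtain the same bound for $r$-uniform, $d$-regular Cayley hypergraphs on $S_n$. The best published bound for random generators is $\Omega(n^{1/3})$, and the standard probabilistic and algebraic methods both stop at $n^{1/2+o(1)}$. To pass this barrier, we use a random Schreier graph which is designed to be a poor expander.
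\end{abstract}

\section{Introduction}
The {\em Cayley graph} of elements $\sigma_1,\ldots,\sigma_d$ of a finite group $G$ has vertex-set $G$, and an edge from $g$ to $g\sigma_i$ for each $g$ and $i$. Its {\em girth} is the least length of a non-empty reduced word in the $\sigma_i^{\pm1}$ which equals the identity. For $d\geq 2$, the Moore bound shows that this is $O(\log|G|)$. Regular graphs of logarithmic girth go back to Erd\H{o}s and Sachs \cite{es}. Margulis \cite{margulis} and Lubotzky, Phillips and Sarnak \cite{lps} found Cayley graphs of logarithmic girth on groups of $2\times2$ matrices.

Much less is known about the symmetric group. Write $g_d(S_n)$ for the largest girth of the Cayley graph of $d$ elements generating $S_n$, so that $g_d(S_n)=O(n\log n)$. Gamburd, Hoory, Shahshahani, Shalev and Vir\'ag \cite{ghssv} conjectured that random permutations attain this order of magnitude, and claimed the lower bound $\Omega(\sqrt{n\log n})$. Eberhard \cite{eberhard} found a gap in their argument, and proved the bound $\Omega(n^{1/3})$. Explicit Cayley graphs of symmetric groups with unbounded girth are given by Cashen \cite{cashen}.

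Ellis and Linial \cite{el} studied the corresponding problem for hypergraphs. Suppose that each of $\sigma_1,\ldots,\sigma_d\in S_n$ is a product of $n/r$ disjoint $r$-cycles. Their {\em Cayley hypergraph} has vertex-set $S_n$, and its edges are the left cosets of the groups $\langle\sigma_i\rangle$. A (Berge) {\em cycle} of length $l\geq2$ consists of distinct vertices $v_1,\ldots,v_l=v_0$ and distinct edges $e_1,\ldots,e_l$ with $v_{i-1},v_i\in e_i$, and the girth is the least length of a cycle. For random $\sigma_i$, the corrected version of \cite{el} again gives $\Omega(n^{1/3})$, and conjectures $\Omega(n\log n)$.

The exponent $1/2$ is a natural barrier, even if we may choose the permutations freely and do not ask them to generate $S_n$. To show that a word of length $\ell$ is unlikely to be a relation, one follows it from many starting points. After about $n/\ell$ starting points the randomness is used up, whereas a union bound over all words needs about $\ell$ of them. Algebra stops at the same place. A free subgroup of $\SL_2(\Z)$ acts on the union of the projective lines over $\mathbb{F}_p$, for the primes $p\leq P$. Here $n=\Theta(P^2/\log P)$, and Margulis' argument gives girth $\Omega(P)=\Omega(\sqrt{n\log n})$. We know of no earlier construction with a larger exponent.

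In this paper, we prove that
\begin{equation}\label{eq:main} g_d(S_n)\geq n^{1/2+c},\qquad c=1/20000,\end{equation}
for each $d\geq2$ and all large $n$, and we prove the same bound for Cayley hypergraphs. We have not tried to optimize $c$. Our permutations are random but not uniformly distributed, so we do not settle the conjectures above.

The idea is to arrange the $n$ points in levels, and to let the generators change the level only rarely. If the Schreier graph is revealed from the bottom upwards, then a trajectory cannot close up until its highest part has been revealed. Trajectories with different highest parts therefore give nearly independent chances of refuting a relation, even when together they cover the graph many times over. The main task is to show that the highest parts are well spread out, for all words at once. Revealing permutations along trajectories is standard \cite{bs,eberhard,ghssv}. Assigning a highest edge to each closed trajectory was suggested by the proofs of Wise's $w$-cycles conjecture, due to Helfer and Wise \cite{hw} and to Louder and Wilton \cite{lw}.

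We write $[m]=\{1,\ldots,m\}$. Implied constants may depend on $d$ and $r$. An event holds {\em with high probability} if its probability tends to 1 as the parameter $K$ below tends to infinity. Groups act on the right.

In Section 2, we prove a counting lemma for closed trajectories. In Section 3, we construct an action of a free group on $\ell^{2-\Omega(1)}$ points, in which every non-trivial word of length at most $\ell$ moves almost every point. In Section 4, we deduce (\ref{eq:main}) and its analogue for hypergraphs.

\section{Counting closed trajectories}
Let $F$ be the free group on a set $A$ of size $d\geq2$. Let $K$ be a large power of 2, and put
$$\ell=K^{4000},\qquad t=K^{3280},\qquad R=\ell/t=K^{720}.$$
Let $V$ be a finite set, partitioned into $Q\leq K^{741}$ {\em classes}. For each $a\in A$, fix any permutation $\psi_a$ of $V$, and choose $\pi_a$ uniformly and independently from the permutations preserving every class. Let $F$ act by
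\begin{equation}\label{eq:model} x\cdot a=\pi_a(\psi_a(x)).\end{equation}
The {\em Schreier graph} has an edge $(x,a)$ with {\em tail} $x$ and {\em head} $x\cdot a$, for each $x\in V$ and $a\in A$.

Let $w=w_1\ldots w_L$ be a reduced word, and write $w[i,k]=w_{i+1}\ldots w_k$. The {\em trajectory} of $x$ is the walk labelled $w$ from $x$. At {\em time} $i$, it is at $x_i=x\cdot w[0,i]$. Since $x\mapsto x_i$ is a bijection, each edge lies on at most $L$ trajectories. We say that $x$ {\em returns} if $x_i=x$ for some $i\in[L]$.

The multiples of $t$ are called {\em grid times}. Put $\rho(i)=\infty$ if $i$ is a grid time, and otherwise let $\rho(i)$ be twice the largest power of 2 dividing $i$. A {\em marked loop} of $x$ is an interval $[i,k]$ of times such that
$$x_i=x_k\quad\text{and}\quad 0<k-i\leq\max\{\rho(i),\rho(k)\}.$$
Every point which returns has a marked loop, since $\rho(0)=\infty$.

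A {\em witness} is a quadruple $(x,i,j,k)$ such that $[i,k]$ is a marked loop of $x$, $i\leq j<k$, $\rho(j)\geq k-i$, and the edge used between times $j$ and $j+1$ is used only once between times $i$ and $k$. This edge is the {\em pivot} of the witness, the walk from time $i$ to time $k$ is its {\em loop}, and $(i,j,k)$ is its {\em type}.

\begin{lemma}\label{lem:minimal}
Let $[i,k]$ be a marked loop of $x$ which is minimal under inclusion. Then $(x,i,j,k)$ is a witness whenever $i<j<k$ and $\rho(j)\geq k-i$. Moreover, it is a witness for at least one $j$.
\end{lemma}
\begin{proof}
For such a $j$, minimality implies that $x_j$ is visited at no other time in $[i,k]$. Since $w$ is reduced, the first assertion follows. If $k-i\geq2$, then some $j$ with $i<j<k$ is divisible by the largest power of 2 which is less than $k-i$, and this $j$ has $\rho(j)\geq k-i$. If $k-i=1$, take $j=i$.
\end{proof}

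Suppose that the members of a set of witnesses are given {\em ranks} in $[m]$. We say that $\omega'$ {\em obstructs} $\omega$ if the rank of $\omega'$ is at most that of $\omega$, and the loop of $\omega'$ contains the pivot of $\omega$. In particular, each witness obstructs itself.

\begin{lemma}\label{lem:count}
With high probability, the following holds for every reduced word of length $L\in[t,\ell]$. If $\mathcal{W}$ is a set of witnesses with ranks in $[m]$, each obstructed by at most $\Delta$ members of $\mathcal{W}$, then
$$|\mathcal{W}|=O(\Delta L+mK^{2923}L).$$
\end{lemma}
\begin{proof}
Fix the word. At most $2\sum_{i=0}^L\min\{\rho(i),L\}=O(L\log t+LR)$ intervals can be marked loops, and each allows $O(R)$ values of $j$. So there are $O(LR^2)$ types. The {\em block} of an edge $(x,a)$ is the pair consisting of $a$ and the class of $\psi_a(x)$. There are $dQ$ blocks.

Call a sequence of $L$ witnesses {\em triangular} if no pivot lies on the loop of an earlier member. We first bound the expected number of triangular sequences with prescribed types and prescribed blocks of pivots. Let $r_\nu$ be the number of $\mu\geq\nu$ for which the $\mu$th block equals the $\nu$th.

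A witness of a given type is determined by its pivot. Suppose that the first $\nu-1$ pivots have been chosen, and that only the edges of their loops have been revealed. The next pivot must be one of the unrevealed edges in its block. Say there are $f$ of these. For each candidate, start at its tail and follow the rest of the prescribed loop, forwards or backwards as appropriate. This reveals at most $L$ edges, and identifies the point which must be the head of the candidate.

We may abandon the candidate unless it is still unrevealed and its block still has at least $r_\nu$ unrevealed edges, since the remaining pivots must be distinct and unrevealed. If we do not abandon it, its head is uniformly distributed among at least $\max\{f-L,r_\nu\}$ points. So the conditional expected number of ways to continue is at most
$$\frac{f}{\max\{f-L,r_\nu\}}\leq 1+\frac{L}{r_\nu}.$$
If the block $b$ is prescribed $L_b$ times, the product of these bounds is
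$$\prod_b\binom{L+L_b}{L_b}\leq\binom{dQL+L}{L}\leq(e(dQ+1))^L.$$
Summing over types and blocks, we see that the expected number of triangular sequences is at most $(CLR^2Q^2)^L$, for some constant $C$. Note that $KR^2Q^2\leq K^{2923}$ and $\sum_{L\geq1}(2d/K)^L=o(1)$. By Markov's inequality, with high probability, every word of length $L\in[t,\ell]$ has at most $(CK^{2923}L)^L$ triangular sequences.

Now let $W=|\mathcal{W}|$. We may assume that $W\geq12\Delta L$. At least $W/2$ members of $\mathcal{W}$ obstruct at most $2\Delta$ members. Choosing greedily from these, we find at least $(W/2-3\Delta L)^L\geq(W/4)^L$ sequences of length $L$ in which no member obstructs another. Sort each sequence by increasing rank, keeping ties in their original order. The result is triangular, and arises from at most $m^L$ sequences. Hence $W\leq4mCK^{2923}L$.
\end{proof}

Taking $m=1$ and $\Delta=L$, with one witness for each point, gives the following.

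\begin{corollary}\label{cor:short}
With high probability, for every reduced word of length $L\in[t,\ell]$, only $O(L^2)$ points have a marked loop. In particular, only $O(L^2)$ points return.
\end{corollary}

This is useful only for $L=O(\sqrt{|V|})$. To go further, we need a ranking for which $\Delta$ is much smaller than $L$.

\section{Random layered actions}
We will make the level of a trajectory behave like a slow random walk. An unbiased walk would not do. The trajectories of a high power $v^m$ are shifts of one another, so large numbers of them would share a highest point. We therefore add a bias, under which long powers of short words drift steadily up or down.

A {\em root} is a non-empty cyclically reduced word of length at most $1200K$ which is not a proper power. Fix an embedding of $F$ in $\SL_2(\Z)$. Then $F$ acts by right multiplication on $Y_p=\SL_2(\mathbb{F}_p)$. Let $Y$ be the disjoint union of the {\em components} $Y_p$, over the primes $p\in(K^5,2K^5]$. There are $\Theta(K^5/\log K)$ components, each of size $\Theta(K^{15})$, so $|Y|\leq K^{20}$.

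Given $\eta:Y\times A\to[-1,1]$, the {\em weight} of a walk in the Schreier graph of $Y$ is the sum of $\eta$ along it, with a minus sign for each edge traversed backwards. For a root $v$, let $o_p(v)$ be its order in $Y_p$, and recall that $o_p(v)\leq2p$. Call $Y_p$ {\em good} for $v$ if every walk in $Y_p$ labelled $v^{o_p(v)}$ has weight at least $K^{-18}$ in absolute value.

\begin{lemma}\label{lem:bias}
We can choose $\eta$ so that, for every root $v$, the components which are not good for $v$ contain a proportion $O(K^{-3}\log K)$ of $Y$.
\end{lemma}
\begin{proof}
Choose the values of $\eta$ independently and uniformly, and fix $v$. The centralizer of $v$ in $F$ is $\langle v\rangle$, so $v$ commutes with none of its non-empty proper prefixes. Each of the $O(K)$ resulting commutators is a non-identity matrix with entries of size $e^{O(K)}$. Hence, for all but $O(K^2)$ primes $p$, none of these prefixes lies in the subgroup $\langle v\rangle$ of $Y_p$.

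For such a prime, a walk labelled $v^{o_p(v)}$ revisits its starting point only at its end. Since $v$ is cyclically reduced, it uses its first edge exactly once. So its weight lies in $(-K^{-18},K^{-18})$ with probability at most $K^{-18}$, and $Y_p$ fails to be good with probability $O(K^{-3})$. These events are independent for different $p$, and the expected number of failures is $o(K^2)$. By Chernoff's bound, there are more than $K^2$ failures with probability at most $e^{-K^2}$. There are only $e^{O(K)}$ roots, so the lemma follows.
\end{proof}

Fix such an $\eta$. We now define our action. Put
$$q=K^{721},\qquad Q=q|Y|,\qquad U=\left\lceil\frac{\ell^2\log K}{KQt}\right\rceil,\qquad B=Ut,$$
and let $V=Y\times\Z_q\times[B]$. Thus
$$N:=|V|=(1+o(1))\,\frac{\ell^2\log K}{K}.$$
The point $(y,h,i)$ lies {\em over} $y$ and has {\em level} $h\in\{0,\ldots,q-1\}$. The classes are the $Q$ sets $\{y\}\times\{h\}\times[B]$. With $\pi_a$ as in Section 2, define the {\em flat action} by
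$$(y,h,i)\circ a=\pi_a(ya,h,i).$$

For $y\in Y$, $a\in A$ and $m\in[U]$, let $\varepsilon=\varepsilon(y,a,m)$ be $+1$ if $m\leq U(1+\eta(y,a))/2$, and $-1$ otherwise. Choose $X(y,a,m,h)\in[B]$ uniformly and independently, for all $y,a,m$ and all $h\in\Z_q$. Let $\phi_{a,m}$ be the permutation of $V$ which maps
$$(y,h,X(y,a,m,h))\mapsto(y,h+\varepsilon,X(y,a,m,h+\varepsilon))$$
for all $y$ and $h$, and fixes every other point. In the {\em layered action}, $a$ acts by applying $\phi_{a,1},\ldots,\phi_{a,U}$ in turn, followed by the flat action of $a$. Once the variables $X$ are fixed, both actions have the form (\ref{eq:model}).

Each application of $\phi_{a,m}^{\pm1}$ is a {\em trial} with {\em index} $(a,m)$. It is a {\em jump} if it moves the current point. The {\em height} $H(i)$ of a trajectory is the number of upward jumps minus the number of downward jumps, up to time $i$.

In the {\em ideal process}, we start over a uniformly random $y\in Y$, and each trial is a jump with probability $1/B$, independently. The directions of the jumps are determined by the path in $Y$, as above. Given $y$, the change in height along $g$ steps is a difference of independent binomial variables whose means add up to $g/t$. Therefore,
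\begin{equation}\label{eq:anti}\Pr[H(i+g)-H(i)=h]=O(\sqrt{t/g})\quad\text{for all }h\in\Z.\end{equation}
This change has variance at most $g/t$. If the path in $Y$ has weight $\theta$, it has mean $(\theta+O(g/U))/t$.

A {\em test of size $s$} consists of a subtree $T$ of the Cayley tree of $F$, with at most $s$ edges and formed by at most 150 paths from the identity, together with a condition. A point $x$ {\em passes} the test if the condition holds when we follow $T$ from $x$. The condition may depend only on the $Y$-coordinate of $x$ and on which trials are jumps.

We use the following inequality of Boucheron, Lugosi and Massart \cite[Theorem 5]{blm}. Let $S$ be a function of finitely many independent variables, and let $S_i$ be its value after the $i$th variable is resampled. Suppose that $\sum_i\E'[(S-S_i)_+^2]\leq\alpha S$ always, where $\E'$ is the expectation over the resampling. Then for $u>0$,
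\begin{equation}\label{eq:blm}\Pr[S>\E S+u]\leq\exp\left(-\frac{u^2}{4\alpha\E S+2\alpha u}\right).\end{equation}

\begin{lemma}\label{lem:test}
Fix the $\pi_a$ so that the flat action satisfies the conclusion of Corollary \ref{cor:short}. Consider a test of size $s\in[Kt,\ell]$ which the ideal process passes with probability $P$, and let $\kappa\geq1$. With probability at least $1-e^{-\kappa s}$, at most $2PN+O(\kappa s^3/t)$ points pass the test.
\end{lemma}
\begin{proof}
Enlarge the test so that it is also passed whenever there are more than $2s/t$ jumps. This increases $P$ by at most $e^{-s/(3t)}\leq1/N$. Let $S$ be the number of points which pass. Subdivide each edge of $T$ into its $U$ trials and its flat step.

We first prove concentration. Resampling one variable changes one permutation $\phi_{a,m}$ at no more than three points. There are at most $s$ trials with this index, so $|S-S_i|\leq3s$. For a point which passes, explore $T$ from the identity until we finish or have seen more than $2s/t$ jumps. The point can cease to pass only if we resample one of the $O(s/t)$ variables defining these jumps, or if the new value of a variable hits the position of one of the at most $sU$ trials. Hence $\sum_i\E'[(S-S_i)_+]=O(s/t+sU/B)S=O(s/t)S$. So (\ref{eq:blm}) applies with $\alpha=O(s^2/t)$. Taking $u=\E S+6\alpha\kappa s$, we get $S\leq2\E S+O(\kappa s^3/t)$ with the required probability.

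It remains to bound $\E S$. Extend the ideal process to a process on $V$: start at a uniformly random point, perform flat steps as usual, and let each jump land at a uniformly random point of the appropriate class. Each transition matrix is doubly stochastic, and reversing a step transposes its matrix. So every position is uniform, and the process may equally be generated from any node of the subdivided tree.

Call a history {\em consistent} if
\begin{itemize}
\item[(a)] no two jumps have the same index, and
\item[(b)] no trial without a jump takes place at an endpoint of a jump with the same index.
\end{itemize}
Condition (a) fails with probability at most $Us^2/B^2=s^2/(tB)$.

For (b), condition on a jump at a given trial, and let $z$ be the position at one of its two ends. Then $z$ is uniform on $V$. Consider one of the fewer than $s$ other trials with the same index. If the path to it contains a jump, then it takes place at $z$ with probability at most $1/B$, since the last such jump lands uniformly and flat steps are bijections. Otherwise it takes place at $z\circ g$, where $g$ is the non-empty reduced word joining the tails of the two edges of $T$. All these words $g$ are prefixes of at most 151 reduced words of length $s$. By Corollary \ref{cor:short}, only $O(s^2)$ points $z$ are fixed by any of them. The expected number of jumps is at most $s/t$, and $B=N/Q\geq N/s$. So the history is inconsistent with probability $O(s^3/(tN))$.

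Take a consistent history with $J$ jumps and $f\leq sU$ other trials. Given its starting point, its ideal probability is $B^{-2J}(1-1/B)^f$. It occurs in the layered action precisely when $2J$ variables take prescribed values, and each other variable $X$ avoids a set of $e_X\leq s$ values, where $\sum e_X\leq f$. This has probability
$$B^{-2J}\prod_X(1-e_X/B)\geq B^{-2J}\exp\left(-\frac fB-\frac{s^2}{tB}\right),$$
which is at least $e^{-s^2/(tB)}$ times the ideal probability. The two processes therefore have total variation distance $O(s^3/(tN))$. Hence $\E S\leq PN+O(s^3/t)$.
\end{proof}

We can now prove our main result on actions of free groups.

\begin{theorem}\label{thm:action}
With high probability, the layered action has the following properties.
\begin{itemize}
\item[(i)] Every non-empty reduced word of length at most $\ell$ fixes $o(N)$ points.
\item[(ii)] Each generator has at most $KQ$ cycles.
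\end{itemize}
\end{theorem}
\begin{proof}
For (ii), reveal $\pi_a$ one value at a time. When $f$ values remain in a class, the next closes a cycle of $a$ with probability at most $1/f$. So the expected number of cycles is at most $Q(1+\log B)=o(KQ)$.

For (i), it suffices to show that for every reduced word $w$ of length $\ell$, only $o(N)$ points return. Put
$$M=K^{210},\qquad D=Mt,\qquad D'=K^6M^2t,\qquad L_0=\ell/K^2.$$
We may assume the conclusions of Lemma \ref{lem:count} and Corollary \ref{cor:short} for both actions. Every test below has size $s=150D$ or $s=D'$, and comes from a list of $e^{O(s)}$ tests which does not depend on $w$. Applying Lemma \ref{lem:test} with $\kappa$ a large constant, we may assume that the number of points passing each of them is at most
\begin{equation}\label{eq:tests}2PN+O(K^{-809}N)\ \text{ if }s=150D,\qquad 2PN+O(K^{-161}N)\ \text{ if }s=D'.\end{equation}
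From now on the action is fixed, and probabilities refer to the ideal process.

\begin{claim}\label{claim:regular}
For all but $o(N)$ points $x$, the trajectory of $x$ under $w$ satisfies the following.
\begin{itemize}
\item[(a)] It never jumps between levels $q-1$ and $0$.
\item[(b)] Every interval of length $D$ contains at most $4M$ jumps.
\item[(c)] Every interval of length $L_0$ contains two grid times whose heights differ by more than $8M$.
\end{itemize}
\end{claim}
\begin{proof}[Proof of claim:]
Each trial moves $|Y|$ points between levels $q-1$ and $0$. So (a) fails for at most $\ell U|Y|=N/K$ points.

A given interval $[mD,(m+1)D]$ contains more than $2M$ jumps with probability at most $e^{-M/3}$. There are $K^{510}$ such intervals, so (b) follows from (\ref{eq:tests}).

By (\ref{eq:anti}), the heights at the grid times $mL_0/2$ and $mL_0/2+D'$ differ by at most $8M$ with probability $O(K^{-3})$. There are $2K^2$ values of $m$, and $D'\leq L_0/2$, so (c) also follows from (\ref{eq:tests}).
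\end{proof}

Given a word, a point $z$, and a time $\tau$ at distance at least $D$ from both ends, consider the trajectory which is at $z$ at time $\tau$. We call $\tau$ a {\em summit} of $z$ if $H(g)\leq H(\tau)$ for all grid times $g$ with $|g-\tau|\leq D$. We define a {\em valley} by reversing the inequality.

\begin{claim}\label{claim:block}
Let $u$ be a reduced word of length $3D$, and let $I=\{D,\ldots,2D-1\}$. There is a set of at most $600K$ roots with the following property. Among the points over components which are good for all these roots, all but $O(K^{-734}N)$ have at most $6D/K$ summits and at most $6D/K$ valleys in $I$.
\end{claim}
\begin{proof}[Proof of claim:]
We treat summits. The argument for valleys is identical, and uses the same roots. Put $\Lambda=K^{49}t$ and $Z=K^{50}$, so that $Zt=K\Lambda$.

The two {\em rays} of $\tau\in I$ are the words $u[\tau,\tau+D]$ and $u[\tau-D,\tau]^{-1}$. Their prefixes of length $Zt$ are the forward and backward {\em stems} of $\tau$, and these are distinct since $u$ is reduced. A word is {\em frequent} if it is a stem of at least $D/(300K)$ times in $I$. There are at most $600K$ frequent words. Each occurs, in the same direction, at two times at most $1200K$ apart, so its least period is at most $1200K$. It is therefore a prefix of $vvv\ldots$, where $v$ is a root whose length is that period. These are the roots in the claim. We consider only points over components which are good for all of them, and we split the times into two cases.

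\textit{Case 1.} Suppose that $\tau$ has a frequent stem, with root $v$. Call $\tau$ {\em deep} if, for some such stem, $u[\tau-\Lambda,\tau+\Lambda]$ has period $|v|$.

Suppose that $\tau$ and $\tau'$ both have frequent forward stems, and that $\Lambda\leq\tau'-\tau\leq Zt/2$. The overlap of these stems is longer than the sum of their least periods. By the Fine--Wilf theorem \cite{fw}, the greatest common divisor of the periods is a period of the overlap, and hence of both stems. So the two periods are equal, the union of the stems has this period, and $\tau'$ is deep. Thus each set of $Zt/2$ consecutive times contains at most $\Lambda$ non-deep times with a frequent forward stem. The same holds for backward stems. So at most $4D/K$ times in Case 1 are not deep.

If a deep time with root $v$ is a summit of $z$, then $z$ passes the following test: along each of $vvv\ldots$ and $v^{-1}v^{-1}v^{-1}\ldots$, the height is at most $0$ at some time in $(\Lambda-t,\Lambda]$. In a good component, one of these two walks repeats a closed walk of length $O(K^6)$ and weight at least $K^{-18}$. At each of the times in question, its height has mean $\Omega(K^{25})$ and variance at most $K^{49}$. By Bernstein's inequality, the probability of starting over a good component and passing is at most $te^{-\Omega(K)}$. By (\ref{eq:tests}), only $O(K^{-808}N)$ of our points have a deep summit.

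\textit{Case 2.} Suppose that $\tau$ has no frequent stem. Let $\mathcal{E}_\tau$ be the event that
\begin{align*}
H(g)&\leq H(\tau+Zt)+2Z\quad\text{for all grid times }g\in[\tau+Zt,\tau+D],\\
H(g)&\leq H(\tau-Zt)+2Z\quad\text{for all grid times }g\in[\tau-D,\tau-Zt].
\end{align*}
This event does not involve the jumps on the stems. It holds if $\tau$ is a summit and each stem contains at most $2Z$ jumps. Let $P(y,\tau)$ be its probability, given that the trajectory is over $y$ at time $\tau$.

We first show that $P(y,\tau)$ is usually small. Run the ideal process along $u$, starting over any given point of $Y$. Except with probability $e^{-\Omega(Z)}$, every interval of length $2Zt$ contains at most $4Z$ jumps. In that case, $\mathcal{E}_\tau$ and $\mathcal{E}_{\tau'}$ together imply $|H(\tau)-H(\tau')|\leq10Z$. This is clear if $|\tau-\tau'|\leq2Zt$. Otherwise, take the grid time $g$ between them which is closest to $\tau'$. Then $\mathcal{E}_\tau$ gives $H(\tau')\leq H(g)+4Z\leq H(\tau)+10Z$, and $\mathcal{E}_{\tau'}$ gives the reverse bound.

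Summing (\ref{eq:anti}) over pairs, we find that the number of $\tau$ for which $\mathcal{E}_\tau$ holds has second moment $O(D^2Z/\sqrt M)=O(D^2K^{-55})$. So it has mean $O(DK^{-55/2})$. Summing over all starting points in a component gives
$$\sum_{y\in Y_p}\sum_{\tau}P(y,\tau)=O(DK^{-25/2}).$$
Hence, for each $y$, at most $D/K$ times have $P(y,\tau)>K^{-11}$. Call the other times in Case 2 {\em ordinary} for $y$.

Take $\tau_1,\ldots,\tau_{75}\in I$ whose 150 stems are distinct. Consider the test, on the tree formed by their rays, that every $\tau_\nu$ is a summit and is ordinary for the starting point $y$. The events $\mathcal{E}_{\tau_\nu}$ involve disjoint sets of edges of this tree, so they are independent given $y$. Thus $P\leq K^{-825}+150e^{-Z/3}$. By (\ref{eq:tests}), only $O(K^{-809}N)$ points pass.

A time in Case 2 shares a stem with fewer than $D/(150K)$ times. So a point with at least $D/K$ ordinary summits passes the test for at least $(D/(2K))^{75}$ of the at most $D^{75}$ tuples. The number of such points is therefore $O(K^{75-809}N)=O(K^{-734}N)$.

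Every remaining point has at most $4D/K+D/K+D/K$ summits in $I$.
\end{proof}

Call a point {\em light} if it has at most $10\ell/K$ summits and at most $10\ell/K$ valleys for the word $w$.

\begin{claim}\label{claim:light}
For all but $o(N)$ points $x$, the point $x_g$ is light for every grid time $g$.
\end{claim}
\begin{proof}[Proof of claim:]
Apply Claim \ref{claim:block} to $w[(m-1)D,(m+2)D]$, for $1\leq m\leq\ell/D-2$. For each $m$, the components excluded by that claim lie under $O(NK^{-2}\log K)$ points, by Lemma \ref{lem:bias}. So the components excluded for more than $\ell/(KD)$ values of $m$ lie under $o(N)$ points. These points form an invariant set, which we discard.

Similarly, only $O(K^{-733}N)$ points are exceptions in Claim \ref{claim:block} for more than $\ell/(KD)$ values of $m$. There are $K^{720}+1$ grid times, so only $o(N)$ trajectories visit such a point at a grid time. Every other point which was not discarded has at most $\ell/K+\ell/K+6\ell/K+1$ summits, and likewise for valleys.
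\end{proof}

We can now count the points with a marked loop. A marked loop of length at most $L_0$ lies in an interval $[mL_0,(m+2)L_0]\subseteq[0,\ell]$. Since $t$ divides $L_0$, shifting by $mL_0$ preserves $\rho$. By Corollary \ref{cor:short}, the number of points with such a loop is $O(\ell L_0)=o(N)$.

Let $x$ be any other point with a marked loop, and suppose that it satisfies Claims \ref{claim:regular} and \ref{claim:light}. Choose a minimal marked loop $[i,k]$, so that $k-i>L_0$. By Claim \ref{claim:regular}(a), differences in height equal differences in level, so $H(i)=H(k)$. By (c), some grid time in $[i,k]$ has height greater than $H(i)+4M$, or some grid time in $[i,k]$ has height less than $H(i)-4M$.

Consider the points $x$ of the first kind. For each, let $j$ be a grid time of maximum height in $[i,k]$. Then $i<j<k$, so $(x,i,j,k)$ is a witness by Lemma \ref{lem:minimal}. Rank these witnesses by the level of $x_j$.

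Suppose that $(x',i',j',k')$ obstructs $(x,i,j,k)$, and write $H'$ for the height along the trajectory of $x'$. Then $x'_\tau=x_j$ for some $\tau\in[i',k']$. Comparing ranks gives
$$H'(\tau)\geq H'(j')>H'(i')+4M=H'(k')+4M.$$
By (b), we have $[\tau-D,\tau+D]\subseteq[i',k']$. By the choice of $j'$, it follows that $\tau$ is a summit of $x_j$. The point $x'$ is determined by $\tau$ and $x_j$, and $x_j$ is light. So each witness is obstructed by at most $10\ell/K$ witnesses. By Lemma \ref{lem:count}, the number of points of the first kind is
$$O(\ell^2/K+qK^{2923}\ell)=O(\ell^2/K)=o(N).$$
The same argument, using valleys and the reverse ranking, bounds the number of points of the second kind. Hence only $o(N)$ points return, as required.
\end{proof}

\section{Cayley graphs and hypergraphs}
Fix an action as in Theorem \ref{thm:action}. Given a large integer $n_0$, we may take the largest power of two $K$ for which $N\leq n_0$. Since $N=(1+o(1))K^{7999}\log K$, we then have
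\begin{equation}\label{eq:exponent}\ell\geq n_0^{4000/7999-o(1)}=n_0^{1/2+1/15998-o(1)}.\end{equation}

\begin{theorem}\label{thm:graph}
Let $d\geq2$. For all sufficiently large $n$, the group $S_n$ has $d$ generators whose Cayley graph has girth at least $n^{1/2+1/20000}$.
\end{theorem}
\begin{proof}
Take $n_0=n-3$, and enlarge $V$ to a set of $n$ points. Let $z_1,z_2,z_3$ be three of the new points, and let $a,b$ be distinct elements of $A$. Delete one edge from each cycle of $a$ and from each cycle of $b$.

Join the resulting $a$-paths and the new points into one $n$-cycle $\sigma_1$, which maps $z_1$ to $z_2$. Let $\sigma_2$ exchange $z_1$ and $z_2$, and fix $z_3$ if $n$ is even. Join the $b$-paths and the remaining new points into one further cycle of $\sigma_2$, which has odd length. Let the other generators fix the new points. A power of $\sigma_2$ is the transposition $(z_1\ z_2)$, so $\sigma_1$ and $\sigma_2$ generate $S_n$.

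A non-empty reduced word of length at most $\ell$ originally moved $(1-o(1))N$ points. At most $2KQ\ell=o(N)$ of its trajectories used a deleted edge, so it still moves a point. The result follows from (\ref{eq:exponent}).
\end{proof}

\begin{theorem}\label{thm:hyper}
Let $r\geq3$ and $d\geq2$. For all sufficiently large multiples $n$ of $r$, there are $\sigma_1,\ldots,\sigma_d\in S_n$, each a product of $n/r$ disjoint $r$-cycles, whose Cayley hypergraph is $r$-uniform and $d$-regular, and has girth at least $n^{1/2+1/20000}$.
\end{theorem}
\begin{proof}
Let $G$ be the free product of $d$ cyclic groups $\langle\gamma_i\rangle$ of order $r$. Let $F$ be the kernel of the homomorphism $G\to\Z_r$ which sends every $\gamma_i$ to $1$. It has index $r$, and is free of rank $(d-1)(r-1)\geq2$. Apply Theorem \ref{thm:action} to $F$, with $n_0=n/r$, and induce the action up to $G$.

We obtain $r$ copies of $V$, which each $\gamma_i$ permutes cyclically. So every cycle of $\gamma_i$ has length $r$, and every element of $G\setminus F$ moves every point. Add further $r$-cycles to obtain $\sigma_i\in S_n$.

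Consider a product $\gamma_{i_1}^{m_1}\ldots\gamma_{i_l}^{m_l}$, where $l\geq1$, consecutive indices are distinct, and all exponents lie in $[r-1]$. It is non-trivial in $G$. If it lies in $F$, then it has length at most $Cl$ in a fixed basis of $F$, for some constant $C$, since $F$ has finite index. Hence
\begin{equation}\label{eq:product}\sigma_{i_1}^{m_1}\ldots\sigma_{i_l}^{m_l}\neq\mathrm{Id}\quad\text{whenever }l\leq\ell/C.\end{equation}
In particular, the groups $\langle\sigma_i\rangle$ are distinct, so the hypergraph is $d$-regular. In a cycle with vertices $v_1,\ldots,v_l=v_0$, consecutive edges are cosets of different groups. So the identity $(v_0^{-1}v_1)\ldots(v_{l-1}^{-1}v_l)=\mathrm{Id}$ has the form in (\ref{eq:product}), and $l>\ell/C$. The result again follows from (\ref{eq:exponent}).
\end{proof}

\section{Conclusion and open problems}
For fixed $d\geq2$ and large $n$, we now have
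$$n^{1/2+c}\leq g_d(S_n)=O(n\log n).$$
The value of $c$ could certainly be improved, but the gap remains wide. One limitation of our argument is that Lemma \ref{lem:test} controls heights only along words shorter than $\sqrt N$. It would be interesting to use Lemma \ref{lem:count} to control them along longer words, and then to iterate.

\begin{question}
Is it true that $g_2(S_n)\geq n^{1-o(1)}$?
\end{question}

Our proof needs a level function which changes slowly along trajectories. The Schreier graph of uniformly random permutations is an expander, and so has no such function. For this reason, the following seems to require a different idea.

\begin{question}
Is there a constant $c>0$ such that the Cayley graph of two uniformly random elements of $S_n$ has girth at least $n^{1/2+c}$, with probability tending to 1?
\end{question}

\end{document}
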